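\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\con}{\mathrm{const}}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{dfn}{Definition}

\title{The critical exponent in bounds on\\ energy-momentum transfer of quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B$ be a bounded operator whose commutators with the translates of $B$ and
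$B^*$ are dominated by a function $D_\kappa$ decaying with power $\kappa$ in
spacelike directions. Let $B^k_\pm$ be the creation/annihilation parts of its
time derivative of order $k$. We prove that
$\|B^k_\pm(\nu)(1+P^0)^{-1/2}\|^2\leq\con\int D_\kappa(x-y)\,d|\nu|(x)\,d|\nu|(y)$
for all finite measures $\nu$ if $k>k_c(\kappa)$, where $k_c=1/2$ for
$\kappa\leq2$, $k_c=(\kappa-1)/2$ for $2\leq\kappa\leq3$, and $k_c=1$ for
$\kappa\geq3$. Both $k_c(\kappa)$ and the energy weight are optimal for every
$\kappa>0$. Herdegen's earlier theorem requires $k>(\kappa+1)/2$ and a square
integrable weight. If only the commutator with $B^*$ is assumed to decay, we
obtain the bound for all $k>1$ with the weight $(1+P^0)^{-1}$. As an application,
the factor $|\vp|^{4+\varepsilon}$ in Buchholz's harmonic analysis of local
operators is replaced by the optimal factor $|\vp|^2$.

\vspace{1ex}
\noindent
keywords: quantum field theory, translation automorphism group, spectral
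properties, energy bounds

\vspace{1ex}
\noindent
MSC2020: 81T05, 46L40
\end{abstract}

\section{Introduction}\label{int}

Positivity of energy, together with the decay of commutators in spacelike
directions, restricts the way in which an operator can transfer energy and
momentum. Buchholz showed this for spatial Fourier transforms of local
operators~\cite{bu90}. Herdegen~\cite{he14} extended the analysis to nonlocal
operators smeared with arbitrary measures in spacetime, and his estimate is the
main tool in the construction of massless asymptotic fields in~\cite{du15}. In
these results small transfers have to be suppressed by a power of the energy or
momentum. The subject of this article is the smallest admissible power.

Our starting point is the following theorem. The notation is explained at the
end of this section, and the commutator types in Definition~\ref{com}. We write
\[
 J(\nu)=\int D_\kappa(x-y)\,d|\nu|(x)\,d|\nu|(y)\,.
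\]
\begin{thm}[\cite{he14}, Theorems 4 and 5]\label{old}
Let $[B,B^*]$ be of $\kappa^\infty_t$-type and $k>(\kappa+1)/2$. Let
$G_\pm\in L^2([0,\infty))$ be non-negative and non-increasing, with $G_+$
bounded. Then for all finite complex Borel measures $\nu$ and all $E\geq0$
\[
 \|B^k_\pm(\nu)G_\pm(H)\|^2\leq\con\,J(\nu)\,,\qquad
 \|B^k_-(\nu)P(E)\|^2\leq\con\,E\,J(\nu)\,.
\]
If $[B,B^*]$ is of $\kappa^\infty$-type, then also
$\|B^k_t(\nu)G_+(H)\|^2\leq\con\,J(\nu)$.
\end{thm}

Our main result is Theorem~\ref{main} in Section~\ref{bound}. It replaces
$(\kappa+1)/2$ by
\begin{equation}\label{kc}
 k_c(\kappa)=\begin{cases}1/2 & 0<\kappa\leq2\,,\\
 (\kappa-1)/2 & 2\leq\kappa\leq3\,,\\ 1 & \kappa\geq3\,,\end{cases}
\end{equation}
and admits the weights $G_+(E)=(1+E)^{-1/2}$ and $G_-(E)=E^{-1/2}$. It assumes
that $[B,B(x)]$ decays in the same way as $[B,B^*(x)]$. For Hermitian $B$ this is
precisely the hypothesis of Theorem~\ref{old}, and it holds for every element of
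a $*$-algebra of operators with mutually decaying commutators. In
Section~\ref{opt} we show that for no $\kappa$ can the exponent or the decay of
the weight at infinity be improved. For $\kappa\leq2$ the value $k=1/2$ is
excluded as well, so there the range of $k$ is determined exactly.

Theorem~\ref{weak} deals with non-Hermitian $B$ under the hypothesis of
Theorem~\ref{old} alone. It gives the optimal weights for $k>(\kappa+1)/2$, and
the weight $(1+E)^{-1}$ for all $k>1$. The latter exponent is optimal for
$\kappa\geq3$. We leave two questions open: whether the borderline value $k=k_c$
is allowed for $\kappa>2$, and whether all of Theorem~\ref{main} survives without
the assumption on $[B,B(x)]$.

Theorem~\ref{old} rests on a lemma of Buchholz, which counts how many times an
annihilating operator can act on a state of bounded energy. We use positivity of
energy differently. If $\p_0B$ has a large expectation value, then a unitary
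$e^{icB}$ lowers the energy, by an amount which cannot exceed the energy present.
This is the variational argument familiar from Bloch's theorem on
currents~\cite{bo49,wa19}, and it gives the exponent~$1$. To go below $1$ we use
products of such unitaries, placed at mutually spacelike points of a Cantor-type
set and shifted by random times on every scale. Averaging over the shifts gains
one power of the distance in the decay of the commutators. Averaged products of
random exponentials are known from randomized product formulas~\cite{ca19}. The
passage to general measures adapts the random-order proof of the Caro--Wei bound
for independent sets in graphs~\cite{as16}, and the dyadic decomposition in the
energy transfer is taken from~\cite{he14}. Section~\ref{applic} contains
applications, and three auxiliary lemmas are proved in the Appendix.

We use the setting of~\cite{he14}, with the length parameter put equal to $1$.
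Minkowski space $M$ has a fixed basis $e_0,\ldots,e_3$, momentum space is denoted
by $\hM$, and $|x|$, $|p|$ are Euclidean norms. Translations act in a Hilbert
space $\Hc$ by a continuous unitary representation $U(x)=e^{ix\cdot P}$ with
spectrum in the closed future lightcone $\overline{V_+}$. No vacuum vector is
needed. We put $H=P^0$ and denote by $P(E)$ its spectral projection for $[0,E]$.
For a bounded operator $B$ and a finite complex Borel measure $\nu$,
\[
 B(x)=U(x)BU(-x)\,,\qquad B(\nu)=\int B(x)\,d\nu(x)\,,\qquad
 \wh\nu(p)=\int e^{ip\cdot x}\,d\nu(x)\,.
\]
If $m=\wh\mu$, we write $m[B]=B(\mu)$ and $\|m\|_W=|\mu|(M)$. This operation
multiplies the component of $B$ with energy-momentum transfer $p$ by $m(p)$. The
derivative $\p_n$ along a vector $n$ corresponds to the factor $i\,n\cdot p$.

For $k>0$ the operators $B^k_\pm$ and $B^k_t$ of~\cite{he14} correspond to the
factors
\[
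 m^k_\pm(p)=e^{\mp ik\pi/2}\theta(\pm p^0)|p^0|^k\,,\qquad m^k_t(p)=|p|^k\,.
\]
We shall need their dyadic expansions. Fix a real even $h\in C_0^\infty(\mR)$,
equal to $1$ on $[-\frac1{16},\frac1{16}]$ and supported in $[-\frac18,\frac18]$,
and put $\mathbf h(p)=\prod_{a=0}^3h(p^a)$. For functions $\eta$ on $\mR$ and
$\chi$ on $\hM$ let $\eta_\w(p)=\eta(p^0/\w)$ and $\chi_\w(p)=\chi(p/\w)$. Their
$W$-norms do not depend on $\w>0$. With
$\eta^\pm(p^0)=m^k_\pm(p)[h(p^0)-h(2p^0)]$ and
$\chi^t(p)=|p|^k[\mathbf h(p)-\mathbf h(2p)]$ one has
\begin{equation}\label{dyadic}
 B^k_\pm=\sum_{\w\in2^{\mathbb Z}}\w^k\,\eta^\pm_\w[B]\,,\qquad
 B^k_t=\sum_{\w\in2^{\mathbb Z}}\w^k\,\chi^t_\w[B]\,.
\end{equation}
The first series converges in norm if $B(x)$ is smooth in $x^0$, and the second
if it is smooth in $x$. Constants denoted by `$\con$' never depend on the measure
$\nu$, on the vectors in $\Hc$, or on the scale parameters $\w$, $R$, $L$.

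\section{Estimates}\label{bound}

Let $s(x)=|\vx|-|x^0|$ and $D_\kappa(x)=(1+\max\{s(x),0\})^{-\kappa}$.

\begin{dfn}[\cite{he14}]\label{com}
The commutator $[B_1,B_2]$ is of $\kappa$-type, $\kappa>0$, if
$\|[B_1,B_2(x)]\|\leq\con\,D_\kappa(x)$. It is of $\kappa^\infty$-type if the
functions $B_i(x)$ are smooth in norm and the commutator of any derivative of
$B_1$ with any derivative of $B_2$ is of $\kappa$-type. The $\kappa_t^\infty$-type
is defined in the same way, with time derivatives only.
\end{dfn}

Since $|s(x+y)-s(x)|\leq2|y|$, we have
$D_\kappa(x+y)\leq(1+2|y|)^\kappa D_\kappa(x)$. Hence the $\kappa$-type is
preserved under smearing with rapidly decreasing measures. For a commutator of
$\kappa$-type, $\|[B_1(\nu),B_2(\nu')]\|\leq\con\,J(\nu)$ whenever
$|\nu'|=|\nu|$.

We measure the size of operators by the two quantities
\[
 \Nc(X)=\sup_{E>0}\frac{\|P(E)XP(E)\|}{E^{1/2}}\,,\qquad
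 \Nc'(X)=\sup_{E>0}\frac{\|P(E)XP(E)\|}{1+E}\,.
\]
They are translation invariant, so
\begin{equation}\label{W}
 \Nc(m[X])\leq\|m\|_W\,\Nc(X)\,,\qquad \Nc'(m[X])\leq\|m\|_W\,\Nc'(X)\,.
\end{equation}
The norm of an operator is at most twice its numerical radius. To estimate $\Nc$
or $\Nc'$ it is therefore enough to estimate expectation values
$\<X\>=\<\psi,X\psi\>$ in unit vectors $\psi$ of bounded energy.

Let $n_0=e_0$ and $n_a=e_0+e_a$ for $a=1,2,3$. These vectors form a basis. In
what follows $n$ is any one of them, $\p=\p_n$ and $K=n\cdot P$, so that
$0\leq K\leq2H$. We call a bounded operator $A$ differentiable along $n$ if
$\tau\mapsto A(\tau n)$ is strongly continuously differentiable. Such operators
preserve the domain of $K$ and satisfy $\p A=i[K,A]$, and they form a $*$-algebra
closed under exponentiation.

For a differentiable unitary $V$ the operator
\[
 \Gamma(V)=V^*KV-K=-iV^*\p V
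\]
is bounded, and $K+\Gamma(V)\geq0$. If $A=A^*$, then
$\Gamma(e^{iA})=\int_0^1e^{-iuA}(\p A)e^{iuA}\,du$. We shall repeatedly use the
inequality $\|e^{-iA}Xe^{iA}-X\|\leq\|[A,X]\|$, which here gives
\begin{equation}\label{kick}
 \|\Gamma(e^{iA})-\p A\|\leq\tfrac12\|[A,\p A]\|\,.
\end{equation}
Suppose now that $Y=Y^*$ and that for each real $c$ there is a random unitary
$V_c$ with $\|\mE\,\Gamma(V_c)-cY\|\leq c^2Q$, where $\mE$ is the expectation.
Then $\<K\>+c\<Y\>+c^2Q\geq0$ for all $c$, so that
\begin{equation}\label{discr}
 \<Y\>^2\leq4Q\,\<K\>\,.
\end{equation}

\begin{pr}\label{first}
Let $A$ be differentiable along $n$.\\
(i) If $A=A^*$ and $[A,\p A]$ is of $\kappa$-type, then
$\Nc(\p A(\nu))^2\leq\con\,J(\nu)$.\\
(ii) If $[A,A^*]$ and $[\p A,A^*]$ are of $\kappa$-type, then
$\Nc'(\p A(\nu))^2\leq\con\,J(\nu)$.
\end{pr}
\begin{proof}
(i) Passing to real and imaginary parts, we may assume that $\nu$ is real. By
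\eqref{kick}, the bound \eqref{discr} applies to $V_c=e^{icA(\nu)}$ and
$Y=\p A(\nu)$, with $Q=\con\,J(\nu)$.\\
(ii) Apply Lemma~\ref{grad} in Appendix~\ref{appC} to $A(\nu)$.
\end{proof}

The next two lemmas improve on \eqref{kick} at large scales. In both of them
$B=B^*$ is differentiable along $n$ and $\|[B,B(x)]\|\leq bD_\kappa(x)$.

\begin{dfn}
A chain in a bounded set $S\subset M$ is a random sequence
$\xi=(\xi_1,\ldots,\xi_N)$ of points of $S$, of fixed length $N$. Its mean is the
probability measure $\mu=\mE\,N^{-1}\sum_i\delta_{\xi_i}$. For real $c$ we put
\[
 V_c(\xi)=e^{icB(\xi_1)/N}\cdots e^{icB(\xi_N)/N}\,.
\]
The chain has defect at most $d$ if
$\|\mE\,\Gamma(V_c(\xi))-c\,\p B(\mu)\|\leq d\,c^2$ for all real $c$.
\end{dfn}

For $y\in M$ we denote by $\xi+y$ the chain with all points shifted by $y$.

\begin{lem}\label{compose}
Let $\xi$ be a chain in $S$ with defect at most $d$, and let $\tau>0$. Put
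$\xi'=\xi+u\tau n$, where $u$ is uniformly distributed in $[0,1]$ and independent
of~$\xi$. This is a chain in $S'=S+[0,\tau]n$. Let $\mu'$ be its mean and
$Y=\p B(\mu')$. Given $y_1,\ldots,y_q\in M$ and $c_1,\ldots,c_q\in\mR$, take
independent copies $\xi^1,\ldots,\xi^q$ of $\xi'$ and put
$V_i=V_{c_i}(\xi^i+y_i)$. Then
\[
 \Big\|\mE\,\Gamma(V_1\cdots V_q)-\sum_ic_iY(y_i)\Big\|
 \leq d\sum_ic_i^2+\frac{2b}{\tau}\sum_{i<j}|c_ic_j|\,D_{ij}\,,
\]
where $D_{ij}=\sup_{x,x'\in S'}D_\kappa(y_i-y_j+x'-x)$.
\end{lem}
\begin{proof}
With $W_i=V_{i+1}\cdots V_q$ we have
$\Gamma(V_1\cdots V_q)=\sum_iW_i^*\Gamma(V_i)W_i$. The map $\Gamma$ commutes with
translations, so $\|\mE\,\Gamma(V_i)-c_iY(y_i)\|\leq d\,c_i^2$. As $W_i$ is
independent of $V_i$, it follows that
\[
 \Big\|\mE\,\Gamma(V_1\cdots V_q)-\sum_ic_i\,\mE\,W_i^*Y(y_i)W_i\Big\|
 \leq d\sum_ic_i^2\,.
\]
The average over $u$ removes the derivative. If $\mu$ is the mean of $\xi$, then
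\[
 Y=\frac1\tau\int\big(B(x'+\tau n)-B(x')\big)\,d\mu(x')\,.
\]
Hence $\|[B(x+y_j),Y(y_i)]\|\leq2bD_{ij}/\tau$ for all $x\in S'$. Removing the
exponential factors of $W_i$ one at a time, we obtain
\[
 \|W_i^*Y(y_i)W_i-Y(y_i)\|\leq\frac{2b}\tau\sum_{j>i}|c_j|D_{ij}\,.\qedhere
\]
\end{proof}

\begin{lem}\label{cantor}
Let $\beta=\min\{3,1+\kappa\}$ if $\kappa\neq2$, and let $\beta\in(1,3)$ be
arbitrary if $\kappa=2$. For every $R\geq1$ there is a chain in the ball
$|x|\leq R$ with defect at most $\con\,R^{-\beta}$.
\end{lem}
\begin{proof}
For $\kappa=2$ we use $D_2\leq D_{\beta-1}$, so we may assume $\kappa\neq2$.
Choose $\vth$ strictly between $2$ and $8^{1/(1+\kappa)}$, and put
$\tau_j=\vth^j$. We construct chains in the boxes
$S_j=[0,T_j]\times[0,\ell_j]^3$, with defects at most $d_j$. The initial chain is
the single point $0$. Thus $T_0=\ell_0=0$, and $d_0=\|B\|\|\p B\|$ by
\eqref{kick}.

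Given the $j$-th chain, apply Lemma~\ref{compose} with $\tau=\tau_j$. The
components of $n$ lie in $[0,1]$, so
\[
 S_j'\subset[0,T_{j+1}]\times[0,\ell_j+\tau_j]^3\,,\qquad T_{j+1}=T_j+\tau_j\,.
\]
Let $y_1,\ldots,y_8$ be the vertices of the cube $\{0\}\times[0,a_j]^3$, where
$a_j=\ell_j+2\tau_j+T_{j+1}$, and take $c_i=c/8$. The next chain is the
concatenation of $\xi^1+y_1,\ldots,\xi^8+y_8$. Its unitary $V_c$ is
$V_1\cdots V_8$, and it lies in $S_{j+1}$ with
\[
 \ell_{j+1}=2\ell_j+3\tau_j+T_{j+1}\,.
\]
For $i\neq i'$ and $x,x'\in S_j'$, the vector $y_i-y_{i'}+x'-x$ has a spatial
component of modulus at least $\tau_j+T_{j+1}$, and its time component has
modulus at most $T_{j+1}$. Therefore $D_{ii'}\leq\tau_j^{-\kappa}$, and we may take
\[
 d_{j+1}=\tfrac18d_j+b\,\vth^{-j(1+\kappa)}\,.
\]

Put $r=\max\{2,\vth\}$. As $\vth>1$ and $\vth\neq2$, the recursions give
$T_j+\ell_j\leq\con\,r^j$. If $\kappa<2$, then $r=\vth$ and $\vth^{1+\kappa}<8$,
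so $d_j\leq\con\,\vth^{-j(1+\kappa)}$. If $\kappa>2$, then $r=2$ and
$\vth^{1+\kappa}>8$, so $d_j\leq\con\,8^{-j}$. In both cases
$d_j\leq\con\,r^{-j\beta}$. It remains to take the largest $j$ for which $S_j$ is
contained in the ball $|x|\leq R$.
\end{proof}

We shall use two elementary identities. For
$\eta\in C_0^\infty(\mR\setminus\{0\})$,
$\chi\in C_0^\infty(\hM\setminus\{0\})$ and $l=1,2,\ldots$ there are functions
$\tilde\eta$, $\chi^a$ of the same kinds such that
\begin{equation}\label{factor}
 \eta_\w[B]=\w^{-l}\,\tilde\eta_\w[\p_0^lB]\,,\qquad
 \chi_\w[B]=\w^{-l}\sum_{a=0}^3\chi^a_\w[\p_{n_a}^lB]\,,
\end{equation}
provided the derivatives exist. Indeed, take $\tilde\eta(u)=\eta(u)/(iu)^l$ and
$\chi^a(p)=\chi(p)(-in_a\cdot p)^l/\sum_{a'}(n_{a'}\cdot p)^{2l}$.

The following estimate for a single shell of small transfers is the core of the
argument.

\begin{thm}\label{shell}
Let $B=B^*$, and let $[B,B]$ be of $\kappa^\infty$-type. Let $k_0=k_c(\kappa)$ if
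$\kappa\neq2$, and let $k_0\in(1/2,1)$ be arbitrary if $\kappa=2$. If
$\chi\in C_0^\infty(\hM\setminus\{0\})$ is supported in $|p|\leq1/4$, then
\[
 \Nc(\chi_\w[B](\nu))\leq\con\,\w^{-k_0}J(\nu)^{1/2}\,,\qquad 0<\w\leq1\,.
\]
\end{thm}
\begin{proof}
For $\kappa\geq3$ this follows from \eqref{factor} with $l=1$, \eqref{W} and
Proposition~\ref{first}~(i). Let $\kappa<3$, let $\nu$ be real, and put $R=1/\w$.
The number $\beta=2+\kappa-2k_0$ is admissible in Lemma~\ref{cantor}, and
$\kappa-\beta\geq-1$.

Fix $n=n_a$. Take the chain given by Lemma~\ref{cantor} and apply
Lemma~\ref{compose} with $\tau=R$. The set $S'$ lies in the ball $|x|\leq3R$. We
denote the mean $\mu'$ by $\mu_a$, so that $Y=\p_{n_a}B(\mu_a)$. Suppose that
$s(y_i-y_j)>24R$ for all $i\neq j$. Then
$s(y_i-y_j+x'-x)\geq s(y_i-y_j)/2$ for $x,x'\in S'$, and hence
$D_{ij}\leq2^\kappa D_\kappa(y_i-y_j)$. Using Lemma~\ref{compose} with the
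coefficients $cc_i$, and then \eqref{discr}, we get
\[
 \Big|\sum_ic_i\<Y(y_i)\>\Big|^2\leq\con\,\<K\>\Big(R^{-\beta}\sum_ic_i^2
 +R^{-1}\sum_{i<j}|c_ic_j|D_\kappa(y_i-y_j)\Big)\,.
\]
Lemma~\ref{thin} in Appendix~\ref{appB} extends this to arbitrary real measures:
\[
 \<Y(\nu)\>^2\leq\con\,\<K\>\,(R^{\kappa-\beta}+R^{-1})\,J(\nu)\,.
\]
Consequently
\begin{equation}\label{Ynu}
 \Nc\big(\p_{n_a}B(\mu_a)(\nu)\big)\leq\con\,R^{k_0-1}J(\nu)^{1/2}\,.
\end{equation}

It remains to divide out $\wh{\mu_a}$. The function $\wh{\mu_a}(p/R)$ is the
transform of a probability measure carried by the ball $|x|\leq3$. Its
derivatives are thus bounded uniformly in $R$, and for $|p|\leq1/4$ its real part
is at least $\cos(3/4)$. Take $\chi^a$ from \eqref{factor} with $l=1$. Then the
functions $g^a(p)=\chi^a(p)/\wh{\mu_a}(p/R)$ stay in a bounded subset of
$C_0^\infty(\hM)$ as $R$ varies, so $\|g^a\|_W\leq\con$. Since
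\[
 \chi_\w[B]=R\sum_{a=0}^3g^a_\w\big[\p_{n_a}B(\mu_a)\big]\,,
\]
the claim follows from \eqref{W} and \eqref{Ynu}.
\end{proof}

\begin{thm}\label{main}
Let $\kappa>0$ and $k>k_c(\kappa)$, with $k_c$ given by \eqref{kc}.\\
(i) If $[B,B^*]$ and $[B,B]$ are of $\kappa_t^\infty$-type, then for all finite
complex Borel measures $\nu$ and all $\psi$ in the domain of $H^{1/2}$
\begin{align}
 \|B^k_+(\nu)(1+H)^{-1/2}\|^2&\leq\con\,J(\nu)\,,\label{bplus}\\
 \|B^k_-(\nu)\psi\|^2&\leq\con\,J(\nu)\,\|H^{1/2}\psi\|^2\,.\label{bminus}
\end{align}
(ii) If these commutators are of $\kappa^\infty$-type, then also
\begin{equation}\label{bt}
 \|B^k_t(\nu)(1+H)^{-1/2}\|^2\leq\con\,J(\nu)\,.
\end{equation}
\end{thm}

A non-increasing function $G\geq0$ satisfies $EG(E)^2\leq\|G\|_2^2$. These bounds
therefore imply the bounds of Theorem~\ref{old}, for all weights allowed there.

\begin{proof}
The Hermitian and anti-Hermitian parts of $B$ satisfy the same hypotheses, so we
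assume $B=B^*$. Choose $k_0<k$ as in Theorem~\ref{shell}, and an integer $l>k+1$.
Let $X_\w$ be one of the operators $\eta^\pm_\w[B](\nu)$, $\chi^t_\w[B](\nu)$,
where $\w\in2^{\mathbb Z}$. We claim that
\begin{equation}\label{pieces}
 \Nc(X_\w)\leq\con\,\min\{\w^{-k_0},\w^{-l}\}\,J(\nu)^{1/2}\,.
\end{equation}
For $\w\geq1$ this follows from \eqref{factor}, \eqref{W} and
Proposition~\ref{first}~(i), applied to $A=\p_n^{l-1}B$. For $\w\leq1$ and
$X_\w=\chi^t_\w[B](\nu)$ it is Theorem~\ref{shell}.

There remains $\eta^\pm_\w[B](\nu)$ with $\w\leq1$, where $B$ need not be smooth
in space. We first show that
\begin{equation}\label{high}
 \Nc\big((1-\mathbf h)[B](\nu)\big)\leq\con\,J(\nu)^{1/2}\,.
\end{equation}
Since $1-\mathbf h(p)=\sum_a(1-h(p^a))\prod_{a'<a}h(p^{a'})$, it suffices to
consider the operators $(1-h(p^a))[B]$. The function $g(u)=(1-h(u))/(iu)$ is the
transform of a real, bounded, rapidly decreasing function on $\mR$. Hence
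$A=g(e_a\cdot p)[B]$ is Hermitian and differentiable along $e_0$ and $e_a$, with
$\p_{e_a}A=(1-h(p^a))[B]$. The commutators of $A$ with both derivatives are of
$\kappa$-type. Proposition~\ref{first}~(i), used for $n_0$ and $n_a$, now gives
\eqref{high}.

Next, let $B'=\mathbf h(p/8)[B]$. This operator satisfies the assumptions of
Theorem~\ref{shell}. With $\chi(p)=\mathbf h(p)-\mathbf h(2p)$, a comparison of
supports gives
\[
 \eta^\pm_\w[B]=\eta^\pm_\w\Big[(1-\mathbf h)[B]
 +\sum_{\w/2\leq\w'\leq1}\chi_{\w'}[B']\Big]\,,
\]
where $\w'$ runs over $2^{\mathbb Z}$. By \eqref{W}, \eqref{high} and
Theorem~\ref{shell}, this completes the proof of \eqref{pieces}.

The energy transfer of $X_\w$ lies in $[-\w,\w]$, so Lemma~\ref{weight} in
Appendix~\ref{appA} yields
\[
 \|X_\w(1+H)^{-1/2}\|\leq\con\,(1+\w)^{1/2}\Nc(X_\w)\,.
\]
For $X_\w=\eta^-_\w[B](\nu)$ the transfer lies in $[-\w,-\w/32]$, and the same
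lemma gives $\|X_\w\psi\|\leq\con\,\Nc(X_\w)\|H^{1/2}\psi\|$. We insert these
bounds and \eqref{pieces} into \eqref{dyadic}. The resulting series converge,
because $k_0<k<l-1$.
\end{proof}

\begin{thm}\label{weak}
Assume only that $[B,B^*]$ is of $\kappa_t^\infty$-type for the statements on
$B^k_\pm$, and of $\kappa^\infty$-type for the statements on $B^k_t$.\\
(i) If $k>(\kappa+1)/2$, then \eqref{bplus}, \eqref{bminus} and \eqref{bt}
hold.\\
(ii) If $k>1$, then for every $\kappa>0$
\[
 \|B^k_\ep(\nu)(1+H)^{-1}\|^2\leq\con\,J(\nu)\,,\qquad\ep=\pm,t\,.
\]
\end{thm}
\begin{proof}
(i) Let $k'>(\kappa+1)/2$. Theorem~\ref{old} gives
$\Nc(B^{k'}_-(\nu))^2\leq\con\,J(\nu)$, and the same for $B^*$ in place of $B$.
Using \eqref{W} and $\Nc(X^*)=\Nc(X)$ we obtain
\[
 \Nc(\eta_\w[B](\nu))\leq\con\,\w^{-k'}J(\nu)^{1/2}
\]
for each $\eta\in C_0^\infty(\mR\setminus\{0\})$ and all $\w>0$. A change of the
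time axis alters $D_\kappa$ and $\Nc$ by bounded factors only. In the
$\kappa^\infty$ case the bound therefore holds for each of four linearly
independent timelike axes $t_a$. By a partition of unity we can write
$\chi^t(p)=\sum_a\chi^a(p)\eta^a(t_a\cdot p)$, with $\chi^a\in C_0^\infty(\hM)$
and $\eta^a\in C_0^\infty(\mR\setminus\{0\})$, so the bound extends to
$\chi^t_\w[B](\nu)$. Taking one value $k'<k$ and one value $k'>k+1$, we arrive at
\eqref{pieces} and conclude as before.\\
(ii) With $X_\w$ and $l$ as in the previous proof, \eqref{factor}, \eqref{W} and
Proposition~\ref{first}~(ii) give
$\Nc'(X_\w)\leq\con\,\min\{\w^{-1},\w^{-l}\}J(\nu)^{1/2}$. By Lemma~\ref{weight},
$\|X_\w(1+H)^{-1}\|\leq\con\,(1+\w)\Nc'(X_\w)$. Summation over $\w$ ends the
proof.
\end{proof}

\section{Optimality}\label{opt}

\begin{thm}\label{sharp}
Let $\kappa>0$ and $\ep\in\{+,-,t\}$.\\
(i) Let $0<k<k_c(\kappa)$, or let $\kappa\leq2$ and $k=1/2$. Then there are a
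representation $U$ and a Hermitian operator $B$, with $[B,B]$ of
$\kappa^\infty$-type, such that
\begin{equation}\label{fail}
 \sup_{\nu\neq0}\frac{\|B^k_\ep(\nu)e^{-H}\|^2}{J(\nu)}=\infty\,.
\end{equation}
(ii) In the theory of the free massless scalar field there is a smooth, local,
Hermitian operator $B$ with the following property. If $k>k_c(\kappa)$, and if a
positive, bounded, non-increasing function $G$ satisfies
$\|B^k_\ep(\nu)G(H)\|^2\leq\con\,J(\nu)$ for all $\nu$, then
$G(E)\leq\con\,(1+E)^{-1/2}$.
\end{thm}
\begin{proof}
\emph{The models.} Let $\rho$ be a finite positive measure on $\overline{V_+}$
whose image under $p\mapsto\vp$ is absolutely continuous. Let $\Hc$ be the
symmetric Fock space over $L^2(\rho)$, and let $U(x)$ be the second quantization
of $e^{ip\cdot x}$. The field $\phi=a^*(1)+a(1)$ satisfies
\[
 [\phi,\phi(x)]=i\Delta(x)\,,\qquad\Delta(x)=2\int\sin(p\cdot x)\,d\rho(p)\,.
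\]
The Weyl relations give $\|[\sin\phi,\sin\phi(x)]\|\leq|\Delta(x)|$. Put
$B=(\sin\phi)(\zeta)$, where $\zeta$ is a smooth probability density supported in
$|x|\leq1/2$. If $|\Delta|\leq\con\,D_\kappa$, then $[B,B]$ is of
$\kappa^\infty$-type. Moreover, $B^k_\ep(\nu)=(\sin\phi)(\sigma)$, where $\sigma$
is the finite measure with $\wh\sigma=m^k_\ep\,\wh\zeta\,\wh\nu$.

Let $g\in L^2(\rho)$ be supported in $p^0\leq1$, and let $\psi_g$ be the
normalized coherent vector with $a(f)\psi_g=\<f,g\>\psi_g$. Its mean energy is
$\Ec(g)=\int p^0|g|^2d\rho$. The variance of its energy is
$\int(p^0)^2|g|^2d\rho\leq\Ec(g)$, and
\begin{gather*}
 \|e^H\psi_g\|^2=\exp\int(e^{2p^0}-1)|g|^2d\rho\leq e^{7\Ec(g)}\,,\\
 \<\psi_g,\sin\phi(x)\,\psi_g\>=Z\sin v_g(x)\,,\qquad
 v_g(x)=2\,\mathrm{Re}\int e^{-ip\cdot x}g\,d\rho\,,
\end{gather*}
where $Z=e^{-\rho(\hM)/2}$.

\emph{Linearization.} We remove the sine by using many distant copies. Put
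$y_j=jre_1$ and
\[
 \nu'=N^{-1/2}\sum_{j=1}^N\nu(\,\cdot-y_j)\,,\qquad
 g'=N^{-1/2}\sum_{j=1}^Ne^{ip\cdot y_j}g\,.
\]
Then $v_{g'}=N^{-1/2}\sum_jv_g(\,\cdot-y_j)$. Let $r\to\infty$ with $N$ fixed. By
the Riemann--Lebesgue lemma and dominated convergence we have
$\Ec(g')\to\Ec(g)$, $\limsup J(\nu')\leq J(\nu)$, and
\[
 \<\psi_{g'},B^k_\ep(\nu')\psi_{g'}\>\to
 ZN^{1/2}\int\sin(N^{-1/2}v_g)\,d\sigma\,.
\]
For $N\to\infty$ the right-hand side tends to $Z\Lambda(g)$, where
\[
 \Lambda(g)=\int v_g\,d\sigma
 =\int\big(g(p)\wh\sigma(-p)+\overline{g(p)}\,\wh\sigma(p)\big)\,d\rho(p)\,.
\]

Suppose that the supremum in \eqref{fail} is finite. Then
$|\Lambda(g)|^2\leq\con\,J(\nu)$ whenever $\Ec(g)\leq1$. Using this for $g$ and
$ig$, we bound the two terms of $\Lambda(g)$ separately. Taking the supremum over
$g$ gives $\int_{p^0\leq1}|\wh\sigma(\pm p)|^2d\rho/p^0\leq\con\,J(\nu)$ for both
signs. In the domain of integration $|\wh\zeta(\pm p)|\geq1/2$, and
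$|m^k_\ep(\pm p)|\geq(p^0)^k$ for at least one of the signs. For real $\nu$ we
conclude that
\begin{equation}\label{test}
 \int_{p^0\leq1}(p^0)^{2k-1}|\wh\nu(p)|^2\,d\rho(p)\leq\con\,J(\nu)\,.
\end{equation}
We test this with the uniform probability measure $\nu_L$ on the ball $x^0=0$,
$|\vx|\leq L$, for large $L$. It satisfies $|\wh{\nu_L}(p)|\geq\cos1$ for
$|\vp|\leq1/L$, and $J(\nu_L)\leq\con\,L^{-\kappa'}$ for each $\kappa'\leq\kappa$
with $\kappa'<3$.

\emph{Proof of (i) for $\kappa>2$.} Let $\rho$ be the measure
$|f(\vp)|^2d^3p/|\vp|$ on the cone $p^0=|\vp|$, where $f$ is the Fourier transform
of a real function in $C_0^\infty(\mR^3)$ and $f(0)\neq0$. Then $\phi$ is a
smeared free massless field, and $\Delta(x)=0$ for sufficiently large $s(x)$. For
$\nu=\nu_L$ the left-hand side of \eqref{test} is at least a positive multiple of
$L^{-2k-1}$. Hence \eqref{test} forces $2k+1\geq\min\{\kappa,3\}$, that is
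$k\geq k_c$.

\emph{Proof of (i) for $\kappa\leq2$.} Let $f\geq0$ be a nonzero, smooth, even
function supported in the unit ball of $\mR^3$. Put
\[
 d\rho(p)=\sum_{L=2,4,8,\ldots}L^{3-\kappa}f(L\vp)\,
 1_{[1/L,1]}(p^0)\,\frac{dp^0}{p^0}\,d^3p\,.
\]
This measure is finite and is carried by $\overline{V_+}$. The integrals
$\int_{1/L}^1\sin(p^0x^0)\,dp^0/p^0$ are bounded uniformly in $L$ and $x^0$, and
the Fourier transform of $f$ decreases rapidly. Therefore
\[
 |\Delta(x)|\leq\con\sum_LL^{-\kappa}(1+|\vx|/L)^{-\kappa-1}
 \leq\con\,(1+|\vx|)^{-\kappa}\leq\con\,D_\kappa(x)\,.
\]
Let $k\leq1/2$ and $\nu=\nu_L$. The $L$-th term of $\rho$ alone contributes to the
left-hand side of \eqref{test} a positive multiple of
\[
 L^{-\kappa}\int_{1/L}^1u^{2k-2}\,du\geq L^{-\kappa}\log L\,.
\]
This contradicts $J(\nu_L)\leq\con\,L^{-\kappa}$.

\emph{Proof of (ii).} In the free field model fix $\nu$ and $g$ with
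$\Ec(g)=1/2$ and $\Lambda(g)\neq0$. For $E\geq1$ apply the linearization to
$E^{1/2}g$, and let $\psi$ be the resulting coherent vector. For large $r$ the
mean and the variance of its energy are at most $3E/4$. Chebyshev's inequality
then gives
\[
 \|(1+H)^{1/2}(1-P(E))\psi\|^2\leq\frac{1+E}{(E/4)^2}\,E\leq32\,.
\]
We estimate $B^k_\ep(\nu')P(E)\psi$ by the assumption on $G$, and
$B^k_\ep(\nu')(1-P(E))\psi$ by Theorem~\ref{main}. In the limit this yields
$Z|\Lambda(g)|E^{1/2}\leq\con\,(G(E)^{-1}+1)$, with a constant independent of
$E$. The claim follows.
\end{proof}

\section{Applications to energy-momentum transfer}\label{applic}

For $f\in L^1(\mR^3)$ let $B(\tau,f)=\int B(\tau,\vx)f(\vx)\,d^3x$. The
corresponding measure satisfies $J\leq\con\,\|f\|_2^2$ if $\kappa>3$, by Young's
inequality. If $\kappa<3$, it satisfies $J\leq\con\,\|f\|_{6/(6-\kappa)}^2$, by
the Hardy--Littlewood--Sobolev inequality. Theorem~\ref{main} thus has the
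following consequence. It sharpens Proposition~8 of~\cite{he14}, which requires
$k>(\kappa+1)/2$ and $k>2$, respectively.

\begin{col}
Let $[B,B^*]$ and $[B,B]$ be of $\kappa^\infty$-type, and let $k>k_c(\kappa)$.
Then
\[
 \|B^k_\ep(\tau,f)(1+H)^{-1/2}\|\leq\con\,\|f\|_q\,,\qquad\ep=\pm,t\,,
\]
where $q=6/(6-\kappa)$ for $\kappa<3$ and $q=2$ for $\kappa>3$.
\end{col}

For a local operator $B$ and vectors $\psi,\psi'$ of bounded energy, consider the
function $u(\vx)=\<\psi',B(0,\vx)\psi\>$ and its Fourier transform $\tilde u$.
Buchholz proved that $\int|\vp|^{4+\varepsilon}|\tilde u(\vp)|^2d^3p$ is bounded,
uniformly in unit vectors with energy at most $E$~\cite{bu90}. Dybalski raised the
question of the minimal power of $|\vp|$ in this bound, and found that for the
free massless field it equals $2$~\cite{dy08,dy09}. The next result shows that
this power suffices in every theory.

\begin{col}
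Let $[B,B^*]$ be of $\kappa$-type with $\kappa>3$; in particular, $B$ may be any
local operator. For each $E>0$ there is a constant $C_E$ such that, for all unit
vectors $\psi,\psi'\in P(E)\Hc$,
\[
 \int_{\vp\neq0}|\vp|^2\,|\tilde u(\vp)|^2\,d^3p\leq C_E\,.
\]
\end{col}
\begin{proof}
Let $\chi\in C_0^\infty(\hM)$ be equal to $1$ for $|p|\leq3E$. Replacing $B$ by
$\chi[B]$ does not change $u$, and makes $[B,B^*]$ of $\kappa^\infty$-type.
Proposition~\ref{first}~(ii), used for $n_0$ and $n_a$, then gives
$|\int f\,\p_au\,d^3x|\leq C_E\|f\|_2$ for all test functions $f$ and $a=1,2,3$.
Thus $\nabla u$ is bounded in $L^2(\mR^3)$, and Plancherel's theorem applies.
\end{proof}

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{A lemma on energy weights}\label{appA}

\begin{lem}\label{weight}
Let $w(E)=E^{1/2}$ or $w(E)=1+E$. Let $X$ be a bounded operator with energy
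transfer in $[-\w,\w]$, such that $\|P(E)XP(E)\|\leq\al\,w(E)$ for all $E>0$. Then
\[
 \|X\,w(\w+H)^{-1}\|\leq12\al\,.
\]
If the transfer lies in $[-\w,-\w/32]$, then also
$\|X\psi\|\leq\con\,\al\,\|w(H)\psi\|$, with an absolute constant.
\end{lem}
\begin{proof}
Let $Q_0=P(2\w)$ and $Q_j=P(2^{j+1}\w)-P(2^j\w)$ for $j\geq1$. Then $Q_iXQ_j=0$
for $|i-j|\geq2$. For the remaining pairs,
\[
 \|Q_iXQ_j\,w(\w+H)^{-1}\|\leq\al\,\frac{w(2^{j+2}\w)}{w(2^j\w)}\leq4\al\,.
\]
A tridiagonal block matrix with entries bounded by $4\al$ has norm at most
$12\al$. Under the additional assumption $XP(\w/64)=0$, and on the range of
$1-P(\w/64)$ one has $w(\w+H)\leq65\,w(H)$.
\end{proof}

\section{A lemma on measures}\label{appB}

\begin{lem}\label{thin}
Let $v$ be a bounded continuous function on $M$, and let $r>0$ and
$\al,\al'\geq0$. Suppose that
\[
 \Big|\sum_ic_iv(y_i)\Big|^2\leq\al\sum_ic_i^2
 +\al'\sum_{i<j}|c_ic_j|D_\kappa(y_i-y_j)
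\]
for all real $c_i$ and all finite families of points with $s(y_i-y_j)>r$ for
$i\neq j$. Then every finite real Borel measure $\nu$ satisfies
\[
 \Big|\int v\,d\nu\Big|^2\leq\big((1+r)^\kappa\al+\al'\big)J(\nu)\,.
\]
\end{lem}
\begin{proof}
By homogeneity we may assume that $|\nu|$ is a probability measure. Write
$d\nu=\varsigma\,d|\nu|$ with $\varsigma=\pm1$. Call $x$ and $y$ close if
$s(x-y)\leq r$, and let $q(x)$ be the $|\nu|$-measure of the set of points close
to $x$. This set contains a neighborhood of $x$, so $q>0$ on the support of
$|\nu|$.

Draw $y_1,\ldots,y_N$ independently according to $|\nu|$. Put
$c_i=\varsigma(y_i)q(y_i)$ if none of $y_1,\ldots,y_{i-1}$ is close to $y_i$, and
$c_i=0$ otherwise. No two points with nonzero coefficients are close, so the
hypothesis applies to them. Given $y_i=x$, the point $y_i$ is retained with
probability $(1-q(x))^{i-1}$. Hence
\[
 \mE\sum_ic_iv(y_i)=\int\big(1-(1-q)^N\big)v\,d\nu\,,\qquad
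 \mE\sum_ic_i^2\leq\int q\,d|\nu|\leq(1+r)^\kappa J(\nu)\,.
\]
Given $y_i=x$ and $y_j=y$ with $i<j$, both points are retained with probability
at most $(1-q(x))^{i-1}(1-q(y))^{j-i-1}$. The sum of these numbers over $i<j$ is
at most $1/(q(x)q(y))$, so
\[
 \mE\sum_{i<j}|c_ic_j|D_\kappa(y_i-y_j)\leq J(\nu)\,.
\]
Now take the expectation of the assumed inequality, use Jensen's inequality on
the left, and let $N\to\infty$.
\end{proof}

\section{A gradient inequality}\label{appC}

Here $K=n\cdot P\geq0$ and $\p=\p_n$, as in Section~\ref{bound}.

\begin{lem}\label{grad}
Let $A$ be differentiable along $n$, with $\|[A,A^*]\|\leq\gamma^2$ and
$\|[\p A,A^*]\|\leq\gamma^2$ for some $\gamma\geq0$. Then for all $\psi$ in the
domain of $K$
\[
 |\<\psi,\p A\,\psi\>|\leq C\gamma\,\<\psi,(1+K)\psi\>\,,
\]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
By scaling it suffices to treat $\gamma=1$. Write $A=a_1+ia_2$ with $a_j$
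Hermitian. The assumptions imply
\begin{equation}\label{small}
 \|[a_1,a_2]\|\leq\tfrac12\,,\qquad\|\p[a_1,a_2]\|\leq1\,,\qquad
 \|[a_1,\p a_1]+[a_2,\p a_2]\|\leq1\,,
\end{equation}
the last operator being the anti-Hermitian part of $[A^*,\p A]$.

Put $F=1+K$. We work in the Banach space of sesquilinear forms $X$ on the domain
of $F^{1/2}$ with finite norm $|X|=\|F^{-1/2}XF^{-1/2}\|$. For a differentiable
operator $a$ one has $\|FaF^{-1}\|\leq\|a\|+\|\p a\|$. The same holds for $a^*$,
and by interpolation $F^{\pm1/2}aF^{\mp1/2}$ obey this bound too. Hence
$X\mapsto[a,X]$ is a bounded map on our space, of norm at most
$2(\|a\|+\|\p a\|)$.

Let $m=\max_j|\p a_j|$. We have to bound $m$ by an absolute constant, and may
assume $m>0$. Define $d_jX=-im^{-1}[a_j,X]$. Then $d_jF=m^{-1}\p a_j$, so
$\max_j|d_jF|=1$. By \eqref{small},
\[
 |(d_1^2+d_2^2)F|\leq m^{-2}\,,\qquad\|[d_1,d_2]\|\leq3m^{-2}\,.
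\]
The map $e^{xd_j}$ is the conjugation by the unitary $e^{-ixa_j/m}$. From
$-F\leq d_jF\leq F$ and Gronwall's inequality we get $e^{xd_j}F\leq e^{|x|}F$, and
therefore $\|e^{xd_j}\|\leq e^{|x|}$. Duhamel's formula now gives
\[
 \|[d_1,e^{yd_2}]\|\leq3m^{-2}|y|e^{|y|}\,.
\]

Normalize $\psi$ by $\<\psi,F\psi\>=1$, and write $\<X\>=\<\psi,X\psi\>$. The
function
\[
 f(z)=\<e^{xd_1}e^{yd_2}F\>\,,\qquad z=(x,y)\in\mR^2\,,
\]
is smooth and non-negative, with $f(0)=1$ and
$\nabla f(0)=(\<d_1F\>,\<d_2F\>)$. Its Laplacian is
$\nabla^2f=\p_xf_1+f_2$, where
\begin{align*}
 f_1&=\<e^{xd_1}[d_1,e^{yd_2}]F\>\,,\\
 f_2&=\<e^{xd_1}[d_1,e^{yd_2}]d_1F\>+\<e^{xd_1}e^{yd_2}(d_1^2+d_2^2)F\>\,.
\end{align*}
On the disc $|z|\leq4$ we have $|f_1|\leq Cm^{-2}|z|$ and $|f_2|\leq Cm^{-2}$.

Let $f_0\geq0$ be the harmonic function on this disc with the boundary values of
$f$. By Green's formula, $f(0)-f_0(0)$ and the components of
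$\nabla f(0)-\nabla f_0(0)$ are integrals of $\nabla^2f$ against the kernels
\[
 -\frac1{2\pi}\log\frac4{|z|}\,,\qquad
 -\frac{z_j}{2\pi}\Big(\frac1{|z|^2}-\frac1{16}\Big)\,,
\]
respectively. These kernels vanish on the boundary and are $O(|z|^{-1})$, with
gradients $O(|z|^{-2})$. We integrate the term $\p_xf_1$ by parts, which is
permitted because $f_1=O(|z|)$. It follows that
\[
 |f(0)-f_0(0)|+|\nabla f(0)-\nabla f_0(0)|\leq Cm^{-2}\,.
\]
Since $f_0\geq0$, the Poisson formula gives $|\nabla f_0(0)|\leq\frac12f_0(0)$.
Thus $|\<d_jF\>|\leq\frac12+Cm^{-2}$. The forms $d_jF$ are Hermitian, so taking
the supremum over $\psi$ and $j$ yields $1\leq\frac12+Cm^{-2}$. This is the
required bound on $m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{as16} N.~Alon, J.\,H.~Spencer, \emph{The Probabilistic Method}, 4th ed.,
Wiley, 2016.

\bibitem{bo49} D.~Bohm, Note on a theorem of Bloch concerning possible causes of
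superconductivity, \emph{Phys. Rev.} \textbf{75} (1949) 502--504.

\bibitem{bu90} D.~Buchholz, Harmonic analysis of local operators,
\emph{Commun. Math. Phys.} \textbf{129} (1990) 631--641.

\bibitem{ca19} E.~Campbell, Random compiler for fast Hamiltonian simulation,
\emph{Phys. Rev. Lett.} \textbf{123} (2019) 070503.

\bibitem{du15} P.~Duch, A.~Herdegen, Massless asymptotic fields and Haag--Ruelle
theory, \emph{Lett. Math. Phys.} \textbf{105} (2015); arXiv:1410.7665.

\bibitem{dy08} W.~Dybalski, A sharpened nuclearity condition for massless fields,
\emph{Lett. Math. Phys.} \textbf{84} (2008); arXiv:0803.1468.

\bibitem{dy09} W.~Dybalski, \emph{Spectral Theory of Automorphism Groups and
Particle Structures in Quantum Field Theory}, PhD thesis, G\"ottingen, 2008;
arXiv:0901.3127.

\bibitem{he14} A.~Herdegen, On energy-momentum transfer of quantum fields,
\emph{Lett. Math. Phys.} \textbf{104} (2014); arXiv:1405.5317.

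\bibitem{wa19} H.~Watanabe, A proof of the Bloch theorem for lattice models,
\emph{J. Stat. Phys.} \textbf{177} (2019); arXiv:1904.02700.

\end{thebibliography}

\end{document}
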